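# Accessible modules come from bidiagonal matrices.

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* Primary 16D90, 16G60. Secondary 16G20.

> **Abstract.** Ringel has shown that a finite-dimensional algebra over an algebraically closed field whose lattice of ideals is not distributive has an infinite chain of modules linked by uniform inclusions and couniform projections. Consequently, such an algebra has accessible modules of all lengths. We give a shorter proof. The modules are read off from a failure of the distributive law, one matrix computation shows that the inclusions are uniform, and the projections are obtained by transposing. The classification of Kronecker modules is not used, and the base field may be arbitrary.

Throughout, $\Lambda$ is a finite-dimensional algebra over a field $k$, not necessarily basic. Modules are finite-dimensional, and they are left modules unless otherwise stated. We write $D=\operatorname{Hom}_k(-,k)$. The background of this note is the following result.

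**Theorem (Bongartz [B3]).** *If $k$ is algebraically closed, then the lengths of the indecomposable $\Lambda$-modules have no gaps.*

Ringel [R] has refined this by linking modules of consecutive lengths. We recall his terminology. The *accessible* modules form the smallest class that contains the simple modules and contains an indecomposable module of length $n$ whenever it contains one of its submodules or factor modules of length $n-1$. Thus an accessible module gives rise to accessible modules of all smaller lengths.

An inclusion $X\subseteq Y$ is *uniform* if all modules $U$ with $X\subseteq U\subseteq Y$ are indecomposable. A surjection $Y\to X$ is a *couniform projection* if $Y/K$ is indecomposable for every submodule $K$ of its kernel. In both situations, accessibility passes from $X$ to $Y$. A module is *uniform* if it is non-zero and all its non-zero submodules are indecomposable. Such a module is accessible. Finally, $\Lambda$ is *non-distributive* if its lattice of two-sided ideals fails to be distributive.

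The purpose of this note is a short proof of the main theorem of [R], which is stated there for algebraically closed $k$.

**Theorem.** *If $\Lambda$ is non-distributive, then there is an infinite sequence of $\Lambda$-modules and non-invertible homomorphisms*

$$W(1)\leftarrow R(2)\leftarrow M(2)\to R(3)\to W(3)\leftarrow\cdots$$

$$\cdots\to W(2n-1)\leftarrow R(2n)\leftarrow M(2n)\to R(2n+1)\to W(2n+1)\leftarrow\cdots$$

*in which $W(1)$ is a uniform module, every arrow $\to$ is a uniform inclusion, and every arrow $\leftarrow$ is a couniform projection.*

All terms of the sequence are therefore accessible, and their lengths increase strictly. Hence *over any field, a non-distributive algebra has accessible modules of every length.*

**Remarks. (1)** The proof in [R] first passes to a basic algebra and to a factor algebra containing two isomorphic one-dimensional ideals. It then restricts the modules to a three-dimensional subalgebra and uses the Krull-Remak-Schmidt theorem together with the known indecomposable Kronecker modules. The preprojective, regular and preinjective cases are treated in turn, and the projections require a dual argument. None of these steps is needed below. Among later accounts, the survey [B4] quotes [R], and [B5, 5.1] obtains accessible modules from a classification of the minimal representation-infinite non-distributive algebras.

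**(2)** The modules we use are Ringel's, defined under weaker hypotheses. Building such strings over a non-distributive algebra goes back to Jans [J]. Bongartz [B3, section 1] proves indecomposability by showing, with the help of an invariant flag, that endomorphisms act triangularly with constant diagonal. Our Proposition 1 is a variant of his computation. Working with matrices over a local endomorphism ring is also classical; compare [P, 6.7]. What we add is a left-right symmetric starting point that needs no reduction of $\Lambda$, a single computation covering all intermediate modules, and the observation that the resulting family of modules is self-dual.

For completeness, we recall how the application in [R] follows. This deduction is unchanged, and the results quoted in it play no role in the proof of the Theorem.

**Corollary.** *For $k$ algebraically closed, every length of an indecomposable $\Lambda$-module is also the length of an accessible one.*

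Proof of Corollary. We use two results of Bongartz for algebraically closed fields. First, all indecomposable modules over a representation-finite algebra are accessible [B1]. Second, a distributive minimal representation-infinite algebra has accessible modules of every length. The latter rests on covering theory [B3, 3.2] and on [B1, B2]; see the proof of [B4, Theorem 29].

By the first result, we may suppose that $\Lambda$ is representation-infinite. A representation-infinite factor algebra of least dimension is minimal representation-infinite, and either the second result or the Theorem applies to it. $\square$

For the rest of the note, $\Lambda$ is non-distributive. We use this assumption only once.

**Lemma.** *There are elements $\phi,\psi\in\Lambda$, linear forms $\xi,\eta$ on $\Lambda$, and primitive idempotents $e,f$ such that $\eta(e\phi f)\neq0$ and*

$$\xi(a\phi b)=0,\qquad \eta(a\psi b)=0,\qquad \xi(a\psi b)=\eta(a\phi b)\qquad\text{for all } a,b\in\Lambda. \tag{1}$$

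Proof. Choose ideals $A,B,C$ and an element $\phi\in A\cap(B+C)$ outside $(A\cap B)+(A\cap C)$. Choose $\psi\in B$ with $\phi-\psi\in C$. By the modular law, $\phi\notin B+(A\cap C)$. So there is a linear form $\eta$ that vanishes on $B+(A\cap C)$ but not on $\phi$. Since $1$ is a sum of primitive idempotents, $\eta(e\phi f)\ne0$ for suitable primitive idempotents $e,f$.

As $\eta$ vanishes on $A\cap C$, there is a linear form $\xi$ that is zero on $A$ and agrees with $-\eta$ on $C$. The first two identities in (1) hold because $\xi(A)=\eta(B)=0$. The third follows by applying $\xi+\eta$ to $a\phi b-a\psi b\in C$. $\square$

Consider the indecomposable injective module $E=D(e\Lambda)$, with action $(\lambda g)(a)=g(a\lambda)$. Define $x,y\in E$ by $x(a)=\xi(af)$ and $y(a)=\eta(af)$. Then (1) gives

$$\phi\lambda x=0,\qquad \psi\lambda y=0,\qquad \psi\lambda x=\phi\lambda y\qquad\text{for all }\lambda\in\Lambda. \tag{2}$$

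The element $u=\phi y=\psi x$ is non-zero, since $u(e)=\eta(e\phi f)$.

Fix $n\ge1$. Let $\iota_1,\dots,\iota_n\colon E\to E^n$ and $\pi_1,\dots,\pi_n\colon E^n\to E$ be the canonical maps, and put $\iota_0=\iota_{n+1}=0$. For $0\le j\le n$, let

$$z_j=\iota_jy+\iota_{j+1}x,\qquad\text{so that}\qquad \phi z_j=\iota_ju,\quad \psi z_j=\iota_{j+1}u.$$

Our modules are the following submodules of $E^n$:

$$M(n-1)=\sum_{j=1}^{n-1}\Lambda z_j,\qquad R(n)=\sum_{j=0}^{n-1}\Lambda z_j,\qquad W(n)=\sum_{j=0}^{n}\Lambda z_j.$$

If $v=\sum_{j=0}^n\lambda_jz_j$, then $\pi_iv=\lambda_{i-1}x+\lambda_iy$. By (2), we get $\pi_i(\phi v)=\phi\lambda_iy$ and $\pi_i(\psi v)=\phi\lambda_{i-1}y$. Hence:

**(a)** $\pi_i(\phi v)=\pi_{i+1}(\psi v)$ for $v\in W(n)$ and $1\le i<n$.

**(b)** $\pi_n(\phi v)=0$ for $v\in R(n)$.

**(c)** $\pi_1(\psi v)=0$ for $v\in M(n-1)$.

**Proposition 1.** *For $n\ge2$, both $M(n-1)\subset R(n)$ and $R(n)\subset W(n)$ are proper uniform inclusions.*

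Proof. They are proper, since $z_0\notin M(n-1)$ by (c) and $z_n\notin R(n)$ by (b).

Let $U$ be a module with $M(n-1)\subseteq U\subseteq R(n)$ or $R(n)\subseteq U\subseteq W(n)$. It contains $z_1\neq0$. Suppose that $U=U'\oplus U''$. Since $E^n$ is injective, the projection of $U$ onto $U'$ along $U''$ extends to an endomorphism $\theta$ of $E^n$. Put $\theta_{ij}=\pi_i\theta\iota_j\in\operatorname{End}(E)$; in particular, $\theta_{i0}=0$.

If $0\le j<n$ and $z_j\in U$, then $v=\theta z_j$ lies in $U$, and $\phi v=\theta\iota_ju$ and $\psi v=\theta\iota_{j+1}u$. Thus (a) yields

$$\theta_{ij}u=\theta_{i+1,j+1}u\qquad\text{for }1\le i<n. \tag{3}$$

Since $z_1,\dots,z_{n-1}\in U$, the $n\times n$ matrix $(\theta_{ij}u)_{1\le i,j\le n}$ is constant along each diagonal.

This matrix is also upper triangular. If $U\subseteq R(n)$, then (b), applied to $\theta z_j$, gives $\theta_{nj}u=0$ for $1\le j<n$. If $R(n)\subseteq U$, then $z_0\in U$, and (3) with $j=0$ gives $\theta_{i+1,1}u=0$ for $1\le i<n$. Every diagonal below the main one meets both the last row and the first column, so it vanishes in either case.

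The ring $\operatorname{End}(E)$ is local, and an endomorphism that kills $u\ne0$ lies in its radical. Modulo this radical, the matrix $(\theta_{ij})$ is therefore upper triangular, with all diagonal entries equal. It follows that $\theta$ or $1-\theta$ is invertible. But $\theta$ kills $U''$ and $1-\theta$ kills $U'$. So $U''=0$ or $U'=0$. $\square$

**Proposition 2.** *For $n\ge2$, there are non-invertible couniform projections $M(n)\to R(n)$ and $R(n)\to W(n-1)$.*

Proof. The assertions of the Lemma remain true for $\Lambda^{\mathrm{op}}$, with the same $\phi,\psi,\xi,\eta$ and with $e,f$ interchanged. So our construction also yields right modules $M'(n),R'(n),W'(n)$, for which Proposition 1 holds. They are built from the elements $x',y'\in D(\Lambda f)$ given by $x'(b)=\xi(eb)$ and $y'(b)=\eta(eb)$.

Any $r\times s$ matrix $(\gamma_{ij})$ with entries in $\{0,\xi,\eta\}$ defines a pairing

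$$(e\Lambda)^r\times(\Lambda f)^s\to k,\qquad (a,b)\mapsto\sum_{i,j}\gamma_{ij}(a_ib_j).$$

It thereby defines two homomorphisms, $(\Lambda f)^s\to D(e\Lambda)^r$ and $(e\Lambda)^r\to D(\Lambda f)^s$. These are dual to each other, hence so are their images. The first image is the left module generated by the columns of the matrix, with $\xi,\eta$ read as $x,y$. The second is the right module generated by the rows, with $\xi,\eta$ read as $x',y'$.

Now $W(n)$, $R(n)$ and $M(n)$ are generated by the columns of

$$\begin{pmatrix}\xi&\eta&&\\&\ddots&\ddots&\\&&\xi&\eta\end{pmatrix},\qquad
\begin{pmatrix}\xi&\eta&&\\&\ddots&\ddots&\\&&\xi&\eta\\&&&\xi\end{pmatrix},\qquad
\begin{pmatrix}\eta&&\\\xi&\ddots&\\&\ddots&\eta\\&&\xi\end{pmatrix},$$

of sizes $n\times(n+1)$, $n\times n$ and $(n+1)\times n$. The rows of these matrices, read from right to left, are the defining generators of $M'(n)$, $R'(n)$ and $W'(n)$, respectively. Reversing the order of the coordinates does not affect the isomorphism class. So, for all $n\ge1$,

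$$W(n)\cong DM'(n),\qquad R(n)\cong DR'(n),\qquad M(n)\cong DW'(n).$$

The dual $DY\to DX$ of a proper uniform inclusion $X\subset Y$ is a non-invertible couniform projection. Indeed, the quotients of $DY$ by the submodules of the kernel are the modules $DU$ with $X\subseteq U\subseteq Y$. It remains to apply $D$ to $R'(n)\subset W'(n)$ and to $M'(n-1)\subset R'(n)$. $\square$

The module $W(1)$ is a non-zero submodule of the indecomposable injective module $E$, so it is uniform. Proposition 2 for even $n$ and Proposition 1 for odd $n\ge3$ supply all the arrows of the sequence. The Theorem is proved.

**Remark.** The proof applies equally to an artin algebra over a commutative artinian ring $k$. Let the linear forms take their values in the injective envelope $Q$ of $k/\operatorname{rad}k$, and put $D=\operatorname{Hom}_k(-,Q)$. The forms $\eta$ and $\xi$ in the Lemma exist because $Q$ is an injective cogenerator, and nothing else changes.
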